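\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[authoryear]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Exact Conditional Likelihood for Endogenous Production Networks with Unobserved Prices and Fixed Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We derive the exact distribution of the equilibrium supplier network in a finite economy where firms buy each input from its cheapest source under Fr\'echet match productivities. Prices are unobserved and depend on the same shocks as the links, so they cannot be treated as ordinary seller effects. We show that, given prices, this feedback tilts the multinomial logit by a single factor, the determinant of the Leontief matrix. Conditioning on customer counts then removes all prices, fixed effects and production functions, and yields a necessary and sufficient condition for identifying the matching frictions. Pairing buyers gives a concave log-likelihood in closed form. Its maximizer is asymptotically normal in a single network, with no restriction on loops or degrees, and attains the minimax rate under primitive conditions. Dropping the determinant is harmless when there are $o(\sqrt N)$ input markets for $N$ links. This order is sharp, and with many small markets the uncorrected estimator can converge to the wrong sign.
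\end{abstract}
\newpage

\section{Introduction}

Tax records now reveal the buyer--supplier links of entire countries, and a leading use of these data is to measure how distance, borders and other frictions shape production networks. In a standard model, each firm buys each input from its cheapest source, and match productivities are Fr\'echet. Supplier choice is then a multinomial logit, provided that sellers' prices are independent of the match shocks. In a finite economy they are not, because sellers are themselves buyers. To our knowledge, neither the distribution of the equilibrium network nor an estimator that is valid under this feedback has been available.

This paper provides both. We allow any number of firms and inputs, unknown firm-specific production functions, and unrestricted buyer and seller fixed effects. The researcher sees one network, its cost shares and the dyadic covariates, but no prices.

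Three obstacles must be overcome. First, a price depends on every shock upstream of the seller, however remote. When supply chains contain loops, a buyer is upstream of its own supplier, and conditioning on prices changes the law of the buyer's shocks. Second, there are at least as many nuisance parameters as links. Third, all observations come from one network, in which the number of customers can have a power-law tail. Earlier work avoids the feedback by (i) passing to a continuum or a large-economy limit \citep{oberfield,boehm,panigrahi}, or (ii) permitting only acyclic networks \citep{dhyne}.

We do not solve for the equilibrium as a function of the shocks. We hold the vector of input costs at a deterministic value $c$ and ask which shocks support a given network at that value. With $c$ fixed, the optimality conditions concern independent shocks, and the feedback survives only in a Jacobian. That Jacobian is $\det(I-\Omega)$, where $\Omega$ is the observed input--output matrix. In particular, if a network $y'$ arises from $y$ by exchanging the suppliers of two buyers in one market, then
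\[
 \log\frac{\Prob(y\mid\text{cost shares})}{\Prob(y'\mid\text{cost shares})}
 =\Delta Z'\beta_0-\log(1+\Delta L).
\]
Here $\Delta Z$ is the double difference of the covariates, and $\Delta L$ is a share-weighted double difference of the Leontief inverse. The identity holds at every network size.

The determinant also makes inference tractable. An exchange of suppliers changes $\Omega$ by a matrix of rank one, so the likelihood of many disjoint exchanges can be normalized in closed form. We bound its curvature above and below by that of an ordinary logit, with constants that depend only on the largest intermediate-input share. Asymptotic normality then requires only that no single exchange dominates the information. Finally, we determine when the determinant can be omitted.

\subsubsection*{Related Literature}

One strand of related work builds models of supplier choice. \citet{oberfield} and \citet{boehm} obtain closed forms with a continuum of firms, and \citet{acemoglu} prove existence and uniqueness of equilibrium in a finite economy. On the empirical side, \citet{panigrahi} uses a large-network approximation to estimate a logit with seller effects. The closest paper is \citet{alfaro}, who remove the seller effects from the multinomial logit by conditioning on sellers' degrees within each supplying industry. We use their conditioning statistic. We show that it remains sufficient when sellers' costs are determined by the match shocks in general equilibrium, but that the conditional likelihood is then no longer the logit one.

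A second strand is the econometrics of link formation. Conditioning out fixed effects follows \citet{chamberlain}, and its tetrad form is due to \citet{charbonneau} and \citet{graham}. \citet[Section~5]{glx} compare a tetrad with its flip at a common value of the endogenous covariates, a device we also use. Their comparison is restricted to tetrads whose shocks affect no outside link, whereas ours needs no such isolation. For inference from one network, \citet{leung} prove a central limit theorem under subcritical interactions. \citet{gaoli} give conservative finite-sample confidence sets that allow global interactions, for observed endogenous covariates and without fixed effects.

Our contributions are therefore the exact equilibrium law, a conditional likelihood free of all nuisance parameters, and a limit theory for it that holds on every network.

Several of the tools have precedents. Regime-specific Jacobians are classical in simultaneous equations with switching \citep{amemiya,glm}. In the random assignment problem, \citet{mordant} changes variables to the dual potentials and finds rows that are independent up to a matrix-tree determinant. With one input per firm, our determinant is a weight on cycle-rooted spanning forests of the kind studied by \citet{kenyon}. Our curvature bounds use a pseudo-likelihood score as in \citet{chatterjee} and a third-derivative inequality of the type in \citet{bach}.

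\medskip
Section~\ref{sec:model} sets out the economy, and Section~\ref{sec:id} derives its law and the identifying restrictions. Section~\ref{sec:est} constructs the estimator under a high-level condition, which Section~\ref{sec:prim} verifies from primitives. Section~\ref{sec:ignore} examines the uncorrected logit, and Section~\ref{sec:conc} closes with open questions. The longer proofs are collected in the Appendix.

\section{Model and Assumptions}\label{sec:model}

\subsection{Model Setup}

There are $n$ firms and $N$ input requirements, called \emph{tasks}. Task $s$ belongs to firm $i(s)$ and to one of $M$ markets, $m(s)$. It must be filled by one supplier from a nonempty set $J_s\subseteq\{1,\dots,n\}$. The set $S_i$ of tasks of firm $i$ may be empty. For $j\in J_s$, write
\[
 u_{sj}:=Z_{sj}'\beta_0+A_s+B_{m(s)j},
\]
where $Z_{sj}\in\R^d$ is a vector of dyadic covariates, $A_s$ is a task fixed effect, and $B_{mj}$ is a market-by-seller fixed effect. The parameter of interest is $\beta_0$.

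The log cost $C_s$ of task $s$ and the log price $P_i$ of firm $i$ satisfy
\begin{equation}\label{eq:eq}
 C_s=\min_{j\in J_s}\{P_j-u_{sj}-\varepsilon_{sj}\},\qquad P_i=g_i(C),
\end{equation}
and the supplier $Y_s$ is the minimizing $j$. Here $\varepsilon_{sj}$ is a log match productivity. The function $g_i$ depends only on $(c_s)_{s\in S_i}$. It is the log unit cost of firm $i$, including its productivity and any constant markup, with labor as the numeraire. By Shephard's lemma, the share of task $s$ in its owner's cost is
\[
 W_s:=w_s(C),\qquad w_s(c):=\partial g_{i(s)}(c)/\partial c_s .
\]
A \emph{network} is a vector $y\in\prod_sJ_s$. Its input--output matrix at shares $w$ is
\[
 \Omega(y,w):=\sum_s w_s\,e_{i(s)}e_{y_s}',
\]
where $e_i$ is the $i$th unit vector of $\R^n$. Thus $\Omega_{ij}$ is the share of $i$'s cost that is paid to $j$.

\subsection{Assumptions}

\begin{assumption}[Technology]\label{a:tech}
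Each $g_i$ is continuously differentiable. There is $\alpha\in(0,1)$ such that $w_s(c)\ge0$ and $\sum_{s\in S_i}w_s(c)\le\alpha$ for all $s$, $i$ and $c$.
\end{assumption}

In words, labor receives at least $1-\alpha$ of each firm's cost. An example is a technology that is Cobb--Douglas in labor and a bundle of intermediates, with any smooth cost function for the bundle. The researcher need not know $\alpha$ or the $g_i$.

\begin{assumption}[Match Shocks]\label{a:shock}
The $\varepsilon_{sj}$ are i.i.d.\ with the Gumbel distribution function $\exp(-e^{-x})$. All other primitives are nonrandom.
\end{assumption}

Random primitives that are independent of $\varepsilon$ are covered by conditioning, and may depend on one another in any way. A Fr\'echet shape parameter $\theta\ne1$ is handled by multiplying all log prices by $\theta$, which rescales $\beta_0$ and leaves the shares unchanged.

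\begin{assumption}[Data]\label{a:data}
The researcher observes $i(s)$, $m(s)$, $J_s$ and $(Z_{sj})_{j\in J_s}$ for every task, and one realization of $(Y,W)$.
\end{assumption}

Assumptions~\ref{a:tech}--\ref{a:data} are in force in all results. After substituting for $P$, system \eqref{eq:eq} is an $\alpha$-contraction in $C$ for the supremum norm, so it has exactly one solution.

We record some matrix facts for later use. Let $\Omega$ be nonnegative with row sums at most $\alpha$. Its Leontief inverse $L=(I-\Omega)^{-1}$ is nonnegative with row sums at most $1/(1-\alpha)$, and
\begin{equation}\label{eq:det}
 \det(I-\Omega)=\exp\Big(-\sum_{r\ge1}\frac{\tr\Omega^r}{r}\Big)>0,
 \qquad
 \frac{\det(I-\Omega+ab')}{\det(I-\Omega)}=1+b'La .
\end{equation}
Moving task $s$ from supplier $j$ to supplier $l$ therefore multiplies the determinant by $1+w_s(L_{j,i(s)}-L_{l,i(s)})\le1/(1-\alpha)$. The reverse move obeys the same bound. Hence, if $y$ and $y'$ differ in one task,
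\begin{equation}\label{eq:one}
 1-\alpha\le\frac{\det(I-\Omega(y',w))}{\det(I-\Omega(y,w))}\le\frac1{1-\alpha}.
\end{equation}

\section{Identifying Restrictions}\label{sec:id}

We first compute the joint law of the network and the costs. We then compare networks that differ on a tetrad, and finally all networks with the same customer counts.

\subsection{The Equilibrium Law}

For a deterministic $c\in\R^N$, define
\[
 \lambda_{sj}(c):=\exp\{u_{sj}+c_s-g_j(c)\},\qquad
 \lambda_s(c):=\sum_{j\in J_s}\lambda_{sj}(c),\qquad
 \pi_{sj}(c):=\frac{\lambda_{sj}(c)}{\lambda_s(c)}.
\]
The $\pi_{sj}(c)$ are the logit probabilities that would apply if prices were set exogenously at $g(c)$. Let $\bar\Omega(c):=\sum_{s,j}w_s(c)\pi_{sj}(c)e_{i(s)}e_j'$.

Fix a network $y$, and consider the equations
\begin{equation}\label{eq:chosen}
 \varepsilon_{sy_s}=g_{y_s}(c)-u_{sy_s}-c_s,\qquad s=1,\dots,N .
\end{equation}
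By the contraction property they have a unique solution $c=c^y$, which depends only on the $N$ shocks of the links in $y$. The network $y$ attains the minima in \eqref{eq:eq} if and only if
\begin{equation}\label{eq:unchosen}
 \varepsilon_{sj}\le g_j(c^y)-u_{sj}-c^y_s\qquad\text{for all }s\text{ and all }j\in J_s\setminus\{y_s\},
\end{equation}
and in that case $C=c^y$. Indeed, if $y$ attains the minima, then $C$ solves \eqref{eq:chosen}. Conversely, \eqref{eq:unchosen} makes $c^y$ a solution of \eqref{eq:eq}. The shocks in \eqref{eq:unchosen} are independent of $c^y$. So ties have probability zero, and given $c^y=c$ the event \eqref{eq:unchosen} has probability $\prod_s\prod_{j\ne y_s}e^{-\lambda_{sj}(c)}$.

It remains to find the density of $c^y$. The right side of \eqref{eq:chosen} is a $C^1$ bijection of $\R^N$ with derivative $-(I_N-\Pi\Gamma)$. Here $\Pi$ is the $N\times n$ matrix with rows $e_{y_s}'$, and $\Gamma$ is the $n\times N$ matrix with columns $w_s(c)e_{i(s)}$. Since $\Gamma\Pi=\Omega(y,w(c))$,
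\[
 \det(I_N-\Pi\Gamma)=\det(I_n-\Gamma\Pi)=\det\big(I-\Omega(y,w(c))\big)>0 .
\]
The Gumbel density at the right side of \eqref{eq:chosen} is $\lambda_{sy_s}(c)e^{-\lambda_{sy_s}(c)}$. Multiplying these densities, the Jacobian and the probability of \eqref{eq:unchosen} proves part (i) of the next theorem.

\begin{theorem}[Exact Law of the Equilibrium]\label{t:law}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item With respect to counting measure times Lebesgue measure, $(Y,C)$ has density
\begin{equation}\label{eq:law}
 f(y,c)=\det\big(I-\Omega(y,w(c))\big)\prod_s\lambda_{sy_s}(c)\,e^{-\lambda_s(c)} .
\end{equation}
\item The network given the costs has law
\begin{equation}\label{eq:cond}
 \Prob(Y=y\mid C=c)=\frac{\det(I-\Omega(y,w(c)))}{\det(I-\bar\Omega(c))}\prod_s\pi_{sy_s}(c).
\end{equation}
\item The variables $\xi_s:=-\log\lambda_s(C)$ are i.i.d.\ Gumbel.
\end{enumerate}
\end{theorem}

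\begin{proof}[Proof of (ii) and (iii)]
Row $s$ of $I_N-\Pi\Gamma$ depends on $y$ only through $y_s$, and a determinant is linear in each row. Averaging with the weights $\prod_s\pi_{sy_s}(c)$ therefore replaces $\Pi$ by $\bar\Pi:=(\pi_{sj}(c))$, and $\Gamma\bar\Pi=\bar\Omega(c)$. Thus
\[
 \sum_yf(y,c)=\det(I-\bar\Omega(c))\prod_s\lambda_s(c)e^{-\lambda_s(c)},
\]
which gives (ii). Next,
\[
 -\log\lambda_s(c)=-\log\sum_je^{u_{sj}-g_j(c)}-c_s .
\]
The first term on the right has derivative $\bar\Pi\Gamma$, so it is an $\alpha$-contraction. Hence $c\mapsto(-\log\lambda_s(c))_s$ is a $C^1$ bijection with absolute Jacobian $\det(I-\bar\Omega(c))$. Changing variables in the density of $C$ gives (iii).
\end{proof}

\begin{example}[One Market]\label{ex:ober}
Let each firm have one task, open to all $n$ firms, with $u_{sj}=-\log n$ and $g_i(c)=\alpha c_i$. This is a finite version of the economy in \citet{oberfield}. Put $Q:=n^{-1}\sum_je^{-P_j}$. By part (iii), the variables $E_i:=Qe^{C_i}$ are i.i.d.\ standard exponential. Consequently
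\[
 e^{-P_i}=(Q/E_i)^\alpha,\qquad Q^{1-\alpha}=\frac1n\sum_iE_i^{-\alpha}.
\]
The weights $\pi_{sj}$ are proportional to $E_j^{-\alpha}$, which has a power-law tail with index $1/\alpha$. The determinant $\det(I-\Omega)$ contains a factor $1-\alpha^r$ for each loop of length $r$ in the network. Given prices, short loops are thus less likely than the logit predicts.
\end{example}

\subsection{Tetrad Restrictions}

Take two tasks $s,t$ in the same market and two distinct suppliers $j,l\in J_s\cap J_t$. Let $y_s=j$ and $y_t=l$, and let $y'$ be $y$ with these suppliers exchanged. In the ratio $\lambda_{sj}\lambda_{tl}/(\lambda_{sl}\lambda_{tj})$, each fixed effect, cost and price appears once above and once below. The ratio therefore equals $\exp(\Delta Z_{stjl}'\beta_0)$ at every $c$, where
\[
 \Delta Z_{stjl}:=Z_{sj}+Z_{tl}-Z_{sl}-Z_{tj}.
\]
The two input--output matrices differ by a matrix of rank at most one:
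\begin{equation}\label{eq:rank}
 \Omega(y,W)-\Omega(y',W)=\big(W_se_{i(s)}-W_te_{i(t)}\big)(e_j-e_l)'.
\end{equation}
So $f(y,c)/f(y',c)$ depends on $c$ only through $w(c)$, and \eqref{eq:det} evaluates it.

\begin{proposition}[Tetrad Odds]\label{p:tetrad}
Let $L:=(I-\Omega(y,W))^{-1}$ and
\[
 \Delta L:=W_s\big(L_{j,i(s)}-L_{l,i(s)}\big)+W_t\big(L_{l,i(t)}-L_{j,i(t)}\big).
\]
Then, almost surely,
\[
 \log\frac{\Prob(Y=y\mid W)}{\Prob(Y=y'\mid W)}=\Delta Z_{stjl}'\beta_0-\log(1+\Delta L).
\]
\end{proposition}

\begin{remark}[Unobserved Shares]
We have $1+\Delta L\le(1+\alpha)/(1-\alpha)$, and the same bound holds for the reverse exchange. Integrating over $W$ shows that $\Delta Z_{stjl}'\beta_0$ lies within $\log\frac{1+\alpha}{1-\alpha}$ of the unconditional log odds of $y$ against $y'$. If neither buyer can be reached from $j$ or $l$ by following zero or more supplier links of $y$, then $\Delta L=0$ whatever the shares.
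\end{remark}

\subsection{General Degree-Preserving Restrictions}

Define the customer counts $D_{mj}(y):=\#\{s:m(s)=m,\ y_s=j\}$, and let $T(y):=\sum_sZ_{sy_s}$. Then
\[
 \sum_s\log\lambda_{sy_s}(c)=T(y)'\beta_0+\sum_s(A_s+c_s)+\sum_{m,j}D_{mj}(y)\{B_{mj}-g_j(c)\}.
\]
Only the first term varies across networks with the same customer counts. Substituting into \eqref{eq:law} proves part (i) below.

\begin{theorem}[Conditional Likelihood and Point Identification]\label{t:id}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every $y$ with $D(y)=D(Y)$,
\[
 \Prob\big(Y=y\mid D(Y),W\big)=
 \frac{e^{T(y)'\beta_0}\det(I-\Omega(y,W))}
 {\sum_{y':D(y')=D(Y)}e^{T(y')'\beta_0}\det(I-\Omega(y',W))}.
\]
\item With $(A,B,g)$ unknown, the law of $(Y,W)$ determines $\beta_0$ if and only if there is no $v\ne0$ for which $Z_{sj}'v$ has the form $\tilde A_s+\tilde B_{m(s)j}$ on all feasible pairs $(s,j)$.
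\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (ii)]
If such a $v$ exists, then $(\beta_0+v,A-\tilde A,B-\tilde B)$ gives the same $u_{sj}$.

For the converse, form the bipartite graph that joins task $s$ to the vertex $(m(s),j)$ whenever $j\in J_s$. A cycle of this graph splits into two alternating sets of edges. Extend them to networks $y$ and $y'$ that agree off the cycle, so that $D(y)=D(y')$. Both networks have positive probability by \eqref{eq:law}. The determinants in (i) are known functions of $W$, so $\{T(y)-T(y')\}'\beta_0$ is identified.

Suppose that $\beta_0+v$ is observationally equivalent to $\beta_0$. Then the alternating sum of $Z_{sj}'v$ vanishes around every cycle. Choose $\tilde A$ and $\tilde B$ so that $Z_{sj}'v=\tilde A_s+\tilde B_{m(s)j}$ on a spanning forest. Each remaining edge closes a cycle with the forest, so it satisfies the equation too. Hence $v=0$.
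\end{proof}

\section{Estimation from a Single Network}\label{sec:est}

The denominator in Theorem~\ref{t:id} can have factorially many terms. We now condition on more, so that it collapses to one determinant.

\subsection{Setup and Definitions}

\begin{definition}[Pairing]
A \emph{pairing} is a collection of disjoint pairs of tasks, each within one market, chosen independently of $\varepsilon$. A pair $\{s,t\}$ is \emph{informative} if $Y_s\ne Y_t$ and both suppliers lie in $J_s\cap J_t$.
\end{definition}

A pairing may use the covariates, for example to match nearby buyers. Label the informative pairs $k=1,\dots,K$, with tasks $s_k<t_k$ and suppliers $j_k<l_k$. Define
\begin{align*}
 \sigma_k&:=\ind\{Y_{s_k}=j_k\}, & x_k&:=\Delta Z_{s_kt_kj_kl_k},\\
 a_k&:=W_{s_k}e_{i(s_k)}-W_{t_k}e_{i(t_k)}, & b_k&:=e_{j_k}-e_{l_k}.
\end{align*}
Let $\G$ be the $\sigma$-field generated by the pairing, by $W$, by the list $(s_k,t_k,j_k,l_k)_{k\le K}$, and by the suppliers of all other tasks. Given $\G$, the possible networks are indexed by $\sigma\in\{0,1\}^K$, and they all have the same customer counts.

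Let $\Omega^0$ be the input--output matrix at $\sigma=0$. For $q\in[0,1]^K$, put
\[
 \Omega[q]:=\Omega^0+\sum_kq_ka_kb_k',\qquad \D(q):=\det(I-\Omega[q]).
\]
By \eqref{eq:rank}, $\Omega[\sigma]$ is the input--output matrix of the network $\sigma$. Every $\Omega[q]$ is a convex combination of these, so it is nonnegative with row sums at most $\alpha$.

\subsection{The Paired Likelihood}

By Theorem~\ref{t:id}(i), $\Prob(\sigma\mid\G)$ is proportional to $\exp(\sum_k\sigma_kx_k'\beta_0)\D(\sigma)$. Each $q_k$ multiplies a matrix of rank at most one, so $\D$ is affine in each coordinate. Its mean under independent Bernoulli$(q_k)$ coordinates is therefore $\D(q)$. Let $\Lambda(x):=1/(1+e^{-x})$, applied coordinatewise. For $h\in\R^K$ we obtain
\[
 \psi(h):=\log\sum_\sigma e^{h'\sigma}\D(\sigma)=\sum_k\log(1+e^{h_k})+\log\D(\Lambda(h)).
\]
Let $X$ be the matrix with rows $x_k'$. We have proved the following.

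\begin{proposition}[Closed-Form Likelihood]\label{p:lik}
Up to a term free of $\beta$, the log-likelihood of $\sigma$ given $\G$ is the concave function
\[
 \ell(\beta):=\sigma'X\beta-\psi(X\beta)=\tilde\ell(\beta)-\log\det\big(I-\Omega[\Lambda(X\beta)]\big),
\]
where $\tilde\ell(\beta):=\sum_k\{\sigma_kx_k'\beta-\log(1+e^{x_k'\beta})\}$ is the ordinary logit log-likelihood.
\end{proposition}

Our estimator $\hat\beta$ maximizes $\ell$. Each evaluation takes one determinant of an $n\times n$ matrix with at most $n+2N$ nonzero entries, and no equilibrium is computed.

\begin{remark}[Exact Tests]
Write $q=\Lambda(X\beta_0)$. Summing out the last $K-k$ coordinates in the same way gives
\[
 \Prob(\sigma_1,\dots,\sigma_k\mid\G)=\frac{\D(\sigma_1,\dots,\sigma_k,q_{k+1},\dots,q_K)}{\D(q)}\prod_{r\le k}q_r^{\sigma_r}(1-q_r)^{1-\sigma_r}.
\]
So $\sigma$ can be drawn exactly, one coordinate at a time, under any hypothesized $\beta_0$. Monte Carlo tests based on these draws are valid at every network size.
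\end{remark}

\subsection{Asymptotic Normality}

The coordinates of $\sigma$ remain dependent through loops of every length. The next lemma controls this dependence uniformly over networks. We write $\preceq$ for the positive semidefinite order and $\nu(h):=\operatorname{diag}(\Lambda'(h_k))$.

\begin{lemma}[Uniform Curvature]\label{l:curv}
There is a constant $\kappa\ge1$, depending only on $\alpha$, such that for all $h,r\in\R^K$:
\begin{enumerate}[label=(\roman*)]
\item $\kappa^{-1}\nu(h)\preceq\nabla^2\psi(h)\preceq\kappa\,\nu(h)$;
\item $e^{-\kappa\|r\|_\infty}\nabla^2\psi(h)\preceq\nabla^2\psi(h+r)\preceq e^{\kappa\|r\|_\infty}\nabla^2\psi(h)$.
\end{enumerate}
\end{lemma}

Define the information of the paired likelihood and that of the ordinary logit by
\[
 \I(\beta):=X'\nabla^2\psi(X\beta)X,\qquad \I_0:=\I(\beta_0),\qquad H:=X'\nu(X\beta_0)X .
\]
Equation \eqref{eq:hess} in the Appendix gives $\nabla^2\psi$ explicitly. All limits are taken along an arbitrary sequence of economies with $\alpha$ and $d$ fixed and $\beta_0$ bounded.

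\begin{assumption}[Vanishing Leverage]\label{a:lev}
The matrix $H$ is invertible with probability tending to one, and $\eta:=\max_k(x_k'H^{-1}x_k)^{1/2}\to_p0$.
\end{assumption}

This is the usual design condition for a logit with independent observations. With bounded covariates, it holds whenever the smallest eigenvalue $\lambda_{\min}(H)$ diverges in probability.

\begin{theorem}[Inference on an Arbitrary Network]\label{t:clt}
Under Assumption~\ref{a:lev}, $\hat\beta$ exists and is unique with probability tending to one, and
\[
 \I_0^{1/2}(\hat\beta-\beta_0)\to_d\mathcal N(0,I_d),\qquad
 \I_0^{-1/2}\I(\hat\beta)\I_0^{-1/2}\to_pI_d .
\]
In particular, $(\hat\beta-\beta_0)'\I(\hat\beta)(\hat\beta-\beta_0)\to_d\chi^2_d$.
\end{theorem}

Appendices~\ref{app:curv} and~\ref{app:clt} prove the lemma and the theorem. Beyond Assumption~\ref{a:lev}, the theorem places no restriction on the fixed effects, the market sizes, the numbers of inputs and customers, or the loops. The share bound $\alpha$ may be any number below one.

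\section{Primitive Conditions for Assumption~\ref{a:lev}}\label{sec:prim}

Assumption~\ref{a:lev} concerns the chosen suppliers. It could fail if equilibrium prices drove almost all buyers in each market to one seller. The following conditions on the primitives exclude this.

\begin{assumption}[Common Choice Sets and Bounded Covariates]\label{a:common}
The $N_m$ tasks of market $m$ share one choice set $J_m$, and $|Z_{sj}|\le\bar z$ for a constant $\bar z$.
\end{assumption}

\begin{assumption}[Bounded Primitives]\label{a:bdd}
Let $U_m:=\{m(s):s\in S_j,\ j\in J_m\}$ be the set of markets in which the sellers of market $m$ buy. For a constant $\bar a\ge1$, each of $|g_i(0)|$, $|S_i|$, $|U_m|$ and $\big|A_s+B_{m(s)j}+\log|J_s|\big|$ is at most $\bar a$.
\end{assumption}

The term $\log|J_s|$ keeps costs from falling merely because a choice set is large. Markets may be of any size, and Example~\ref{ex:ober} is covered.

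Let $\tilde Z_{sj}$ be $Z_{sj}$ after removing its task mean and seller mean within the market and adding back the market mean. Define the nonrandom matrix
\[
 V:=\sum_s\frac1{|J_s|}\sum_{j\in J_s}\tilde Z_{sj}\tilde Z_{sj}' .
\]
By Theorem~\ref{t:id}(ii), $\beta_0$ is identified exactly when $V$ is invertible. A \emph{random pairing} draws $\lfloor N_m/2\rfloor$ disjoint pairs uniformly in each market, independently across markets.

\begin{proposition}[Information in a Random Pairing]\label{p:prim}
Suppose that Assumptions~\ref{a:common} and~\ref{a:bdd} hold, that $\lambda_{\min}(V)\to\infty$, and that the pairing is random. For every $\epsilon>0$ there is $\delta>0$ with $\liminf\Prob(H\succeq\delta V)\ge1-\epsilon$. Hence Assumption~\ref{a:lev} holds, and
\[
 |\hat\beta-\beta_0|=O_p\big(\lambda_{\min}(V)^{-1/2}\big).
\]
\end{proposition}

In the regular case, $\lambda_{\min}(V)$ is of order $N$ and the rate is $N^{-1/2}$. Data on prices would not improve this rate.

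\begin{proposition}[Minimax Lower Bound]\label{p:low}
Suppose that $|Z_{sj}|\le\bar z$, and let $|\beta_1-\beta_0|=1/(2\bar z\sqrt N)$. Consider any estimator that uses $(Y,C)$ and the true $(A,B,g)$. Under at least one of $\beta_0$ and $\beta_1$, its error is at least $1/(4\bar z\sqrt N)$ with probability at least $0.3$.
\end{proposition}

See Appendices~\ref{app:prim} and~\ref{app:low} for the proofs.

\section{The Uncorrected Logit}\label{sec:ignore}

Let $\tilde\beta$ maximize $\tilde\ell$. This is the paired conditional logit that results from treating prices as exogenous seller effects. Whether it is reliable depends on the number of markets.

\subsection{Few Markets}

\begin{theorem}[Negligible Feedback]\label{t:ignore}
Suppose that Assumption~\ref{a:common} holds and that $M/\lambda_{\min}(H)^{1/2}\to_p0$. Then $\tilde\beta$ exists with probability tending to one, and
\[
 \I_0^{1/2}(\tilde\beta-\hat\beta)\to_p0,\qquad \I_0^{-1/2}H\,\I_0^{-1/2}\to_pI_d .
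\]
\end{theorem}

The proof, in Appendix~\ref{app:ignore}, shows that the total weight of loops is $O_p(M)$ whatever the fixed effects. In the regular case of Proposition~\ref{p:prim}, the hypothesis reads $M=o(\sqrt N)$. The ordinary logit and its standard errors are then valid in general equilibrium.

\subsection{Many Markets}

\begin{example}[Inconsistency and Sign Reversal]\label{ex:bias}
A \emph{cell} has four firms, each with one task, with $g_i(c)=\alpha c_i$ and zero fixed effects. Firm 3 can buy only from firm 1, and firm 4 only from firm 2. Firms 1 and 2 buy in a common market with sellers $\{3,4\}$. The scalar covariate equals one when 1 buys from 3 or 2 buys from 4, and zero otherwise.

Pair the tasks of firms 1 and 2. If the pair is informative, the network consists either of two loops of length two or of one loop of length four. By Theorem~\ref{t:id}, the odds of the first case are
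\[
 e^{2\beta_0}\frac{(1-\alpha^2)^2}{1-\alpha^4}=e^{2\beta_0}\frac{1-\alpha^2}{1+\alpha^2}.
\]
With $G$ independent cells, $\Lambda(2\tilde\beta)$ is the frequency of the first case among the informative cells. As $G\to\infty$,
\[
 \tilde\beta\to_p\beta_0-\frac12\log\frac{1+\alpha^2}{1-\alpha^2}.
\]
The bias is about $-0.26$ at $\alpha=0.5$ and $-0.54$ at $\alpha=0.7$, so a small positive $\beta_0$ is estimated to be negative. No market has more than two tasks. The logit that conditions on all customer counts therefore coincides with $\tilde\beta$ and has the same bias. In contrast, $\hat\beta$ is root-$N$ consistent by Proposition~\ref{p:prim}.
\end{example}

\begin{example}[The Order $\sqrt N$ Is Sharp]
Add to the $G$ cells one market with $2G'$ tasks and zero fixed effects. Its two sellers have no tasks, and its buyers supply no one. For half of the tasks the covariate indicates the first seller, and for the rest it indicates the second. Pair tasks of opposite kinds.

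All pairs are independent, and in the new market the odds are $e^{2\beta_0}$. Take $G=\lfloor\sqrt{G'}\rfloor$, so that $M=3G+1$ is of order $\sqrt N$. The cells shift the pooled frequency $\Lambda(2\tilde\beta)$ downward by an amount asymptotically proportional to $G/G'$. By the central limit theorem and the delta method, $\sqrt N(\tilde\beta-\beta_0)$ has a normal limit with strictly negative mean. So $o(\sqrt N)$ cannot be replaced by $O(\sqrt N)$.
\end{example}

\section{Conclusion}\label{sec:conc}

In the Fr\'echet model of supplier choice, general equilibrium changes the conditional likelihood by one observable determinant. Once it is included, matching frictions can be estimated from a single network at the optimal rate, without data on prices or a specification of technology.

Two questions are left open. The first is efficiency in the constant, since pairing discards part of the information in Theorem~\ref{t:id}. The second is limit pricing, under which a buyer's cost depends on its second-best supplier. The Jacobian then involves links that are not observed, and our results do not cover that case.

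\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{l:curv}}\label{app:curv}

\begin{proof}
Write $\|\cdot\|$ for the largest absolute row sum of a matrix. Put $\nu_k:=\Lambda'(h_k)$ and $|v|_\nu^2:=\sum_k\nu_kv_k^2$ for $v\in\R^K$.

\medskip\noindent\emph{Step 1: Two bounds.}
For $q\in[0,1]^K$, define the $K\times K$ matrix $R(q)$ by
\[
 R_{kk'}(q):=b_k'(I-\Omega[q])^{-1}a_{k'} .
\]
The pairs are disjoint, so $\sum_{k'}|(a_{k'})_i|\le\alpha$ for every firm $i$. Each $b_k$ has $\ell_1$ norm two. Therefore
\[
 \|R(q)\|\le\rho:=\frac{2\alpha}{1-\alpha}.
\]
Moreover, any $K\times K$ matrices $F$ and $\tilde F$ satisfy
\begin{equation}\label{eq:schur}
 \sum_{k,k'}\nu_k\nu_{k'}|v_kv_{k'}|\,|F_{kk'}\tilde F_{k'k}|\le\|F\|\,\|\tilde F\|\,|v|_\nu^2 .
\end{equation}
To see this, use $\nu_k\nu_{k'}|v_kv_{k'}|\le(\nu_kv_k^2+\nu_{k'}v_{k'}^2)/2$. The sum of $|F_{kk'}\tilde F_{k'k}|$ over either index is at most $\|F\|\|\tilde F\|$, because one factor is summed along a row and the other is bounded entrywise.

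\medskip\noindent\emph{Step 2: The upper bound in (i).}
We have $\partial\log\D/\partial q_k=-R_{kk}$, and the derivative of $R$ in a direction $\dot q$ is $R\operatorname{diag}(\dot q)R$. At $q=\Lambda(h)$ this gives $\partial\psi/\partial h_k=q_k-\nu_kR_{kk}$ and
\begin{equation}\label{eq:hess}
 v'\nabla^2\psi(h)v=\sum_k\nu_kv_k^2\{1-(1-2q_k)R_{kk}\}-\sum_{k,k'}\nu_k\nu_{k'}v_kv_{k'}R_{kk'}R_{k'k}.
\end{equation}
By \eqref{eq:schur}, this is at most $(1+\rho+\rho^2)|v|_\nu^2$.

\medskip\noindent\emph{Step 3: The lower bound in (i).}
Let $\sigma$ have law proportional to $e^{h'\sigma}\D(\sigma)$, so that $v'\nabla^2\psi(h)v=\Var(v'\sigma)$. Write $\sigma^k$ for $\sigma$ with coordinate $k$ flipped, and put $\iota_k:=1-2\sigma_k$ and $\chi:=1+\rho$. In this step $R$ is evaluated at $\sigma$. The formulas for rank-one and rank-two updates of a determinant give, for $k\ne k'$,
\begin{align*}
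 \D(\sigma^k)/\D(\sigma)&=1-\iota_kR_{kk},\\
 \D(\sigma^{kk'})/\D(\sigma)&=(1-\iota_kR_{kk})(1-\iota_{k'}R_{k'k'})-\iota_k\iota_{k'}R_{kk'}R_{k'k}.
\end{align*}
The first ratio is at most $\chi$, and by symmetry it is at least $1/\chi$. Hence the cross ratio
\[
 \Xi:=\frac{\D(\sigma^{kk'})\D(\sigma)}{\D(\sigma^k)\D(\sigma^{k'})}
\]
satisfies $\Xi\ge\chi^{-2}$ and $|\Xi-1|\le\chi^2|R_{kk'}R_{k'k}|$. It follows that $|\log\Xi|\le\chi^4|R_{kk'}R_{k'k}|$.

Let $p_k(\sigma):=\Prob(\sigma_k=1\mid\sigma_{-k})$. Its log odds always lie within $\log\chi$ of $h_k$. On that interval $\Lambda'$ lies between $\nu_k/\chi$ and $\chi\nu_k$, since $|(\log\Lambda')'|\le1$. Flipping $\sigma_{k'}$ changes these log odds by $\pm\log\Xi$. Thus
\[
 \frac{\nu_k}\chi\le p_k(1-p_k)\le\chi\nu_k,\qquad
 |p_k(\sigma)-p_k(\sigma^{k'})|\le\chi^5\nu_k|R_{kk'}R_{k'k}| .
\]
Put $\zeta_k:=\sigma_k-p_k(\sigma)$, which has mean zero given $\sigma_{-k}$. Then
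\[
 \operatorname{Cov}(v'\sigma,v'\zeta)=\sum_kv_k^2\,\E[p_k(1-p_k)]\ge|v|_\nu^2/\chi .
\]
For $k\ne k'$, conditioning on $\sigma_{-k'}$ gives
\[
 |\E\zeta_k\zeta_{k'}|\le\E\big[p_{k'}(1-p_{k'})\,|p_k(\sigma)-p_k(\sigma^{k'})|\big]
 \le\chi^6\nu_k\nu_{k'}\,\E|R_{kk'}R_{k'k}| .
\]
Applying \eqref{eq:schur} inside the expectation yields $\Var(v'\zeta)\le(\chi+\chi^6\rho^2)|v|_\nu^2$. By the Cauchy--Schwarz inequality,
\[
 \Var(v'\sigma)\ge\frac{|v|_\nu^2}{\chi^2(\chi+\chi^6\rho^2)} .
\]

\medskip\noindent\emph{Step 4: Part (ii).}
Differentiate \eqref{eq:hess} with respect to $h$ in the direction $r$. The derivatives of its factors satisfy
\[
 |\dot\nu_k|\le\nu_k\|r\|_\infty,\qquad |\dot q_k|\le\|r\|_\infty,\qquad \|\dot R\|\le\rho^2\|r\|_\infty .
\]
By \eqref{eq:schur}, the derivative of $v'\nabla^2\psi\,v$ is at most $(1+3\rho+3\rho^2+2\rho^3)\|r\|_\infty|v|_\nu^2$ in absolute value. By Step 3, for $v\neq0$ the derivative of $\log(v'\nabla^2\psi\,v)$ is then bounded by $\kappa\|r\|_\infty$, at every $h$, for some $\kappa$ depending only on $\alpha$. Integrate from $h$ to $h+r$.
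\end{proof}

\subsection{Proof of Theorem~\ref{t:clt}}\label{app:clt}

\begin{proof}
Work on the event that $H$ is invertible. By Lemma~\ref{l:curv}(i), $\ell$ is strictly concave and $\I_0\succeq H/\kappa$. For $v\in\R^d$, let $\beta_v:=\beta_0+\I_0^{-1/2}v$. Then $\|X(\beta_v-\beta_0)\|_\infty\le\kappa^{1/2}\eta|v|$. With $\omega:=\kappa^{3/2}\eta\to_p0$, Lemma~\ref{l:curv}(ii) gives
\begin{equation}\label{eq:stable}
 e^{-\omega|v|}I_d\preceq\I_0^{-1/2}\I(\beta_v)\I_0^{-1/2}\preceq e^{\omega|v|}I_d .
\end{equation}

Let $S:=\I_0^{-1/2}\nabla\ell(\beta_0)$ and $\gamma(v):=\log\E[e^{v'S}\mid\G]$. Because the model is an exponential family,
\[
 \ell(\beta_v)-\ell(\beta_0)=v'S-\gamma(v).
\]
The function $\gamma$ and its gradient vanish at zero, and its Hessian is the middle matrix in \eqref{eq:stable}. So $\gamma(v)$ lies between $e^{-\omega|v|}|v|^2/2$ and $e^{\omega|v|}|v|^2/2$. By the continuity theorem for moment generating functions, any sequence of laws obeying these bounds with $\omega\to0$ converges to $\mathcal N(0,I_d)$. Hence the bounded Lipschitz distance between the law of $S$ given $\G$ and $\mathcal N(0,I_d)$ tends to zero in probability. In particular, $S\to_d\mathcal N(0,I_d)$.

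We have also shown that, uniformly on bounded sets of $v$,
\begin{equation}\label{eq:quad}
 \ell(\beta_v)-\ell(\beta_0)=v'S-|v|^2/2+o_p(1).
\end{equation}
We finish with the convexity argument of \citet{pollard}. Fix $\epsilon>0$. Since $S$ is tight, \eqref{eq:quad} implies that, with probability tending to one, $\ell(\beta_v)<\ell(\beta_S)$ on the whole sphere $|v-S|=\epsilon$. By concavity the maximizer lies inside the sphere. Thus $\I_0^{1/2}(\hat\beta-\beta_0)=S+o_p(1)$. The claim about $\I(\hat\beta)$ follows from \eqref{eq:stable}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:prim}}\label{app:prim}

\begin{proof}
The symbol $\lesssim$ hides constants that depend only on $\alpha$, $d$, $\bar z$, $\bar a$ and the bound on $|\beta_0|$. A maximum over an empty set is zero. Let $a^*:=\bar a+\bar z|\beta_0|$.

\medskip\noindent\emph{Step 1: Prices are tight.}
Put $\varrho_m:=\log(|J_m|^{-1}\sum_{j\in J_m}e^{|P_j|})$. By Jensen's inequality, $\log(|J_m|^{-1}\sum_{j\in J_m}e^{-P_j})$ lies in $[-\varrho_m,\varrho_m]$. By Theorem~\ref{t:law}(iii), $C_s=-\log\sum_je^{u_{sj}-P_j}-\xi_s$ with Gumbel $\xi_s$. Therefore
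\begin{equation}\label{eq:tight}
 |C_s|\le a^*+\varrho_{m(s)}+|\xi_s|,\qquad |P_j|\le a^*+\alpha\max_{s\in S_j}|C_s| .
\end{equation}
Combining the two bounds gives
\[
 \varrho_m\le2a^*+\log\Theta_m+\alpha\max_{m'\in U_m}\varrho_{m'},\qquad
 \Theta_m:=\frac1{|J_m|}\sum_{j\in J_m}\exp\Big(\alpha\max_{s\in S_j}|\xi_s|\Big).
\]
Here $\Theta_m\ge1$ and $\E\Theta_m\le\bar\Theta:=\bar a\,\E e^{\alpha|\xi_1|}$, which is finite because $\alpha<1$. Iterate the inequality. The remainder vanishes since there are finitely many markets. At depth $r$ at most $\bar a^r$ markets appear, and by Jensen's inequality the expected maximum of $\log\Theta_{m'}$ over them is at most $\log(\bar a^r\bar\Theta)$. Thus
\[
 \E\varrho_m\le\sum_{r\ge0}\alpha^r\{2a^*+\log(\bar a^r\bar\Theta)\}\lesssim1,
\]
and $\E|P_j|\lesssim1$ by \eqref{eq:tight}.

Fix $\tau>0$, and call $(s,j)$ \emph{good} if $|J_s|\pi_{sj}(C)\ge e^{-\tau}$. Since $-\log(|J_s|\pi_{sj}(C))\le2a^*+|P_j|+\varrho_{m(s)}$, Markov's inequality gives
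\begin{equation}\label{eq:good}
 \Prob\big((s,j)\text{ is not good}\big)\lesssim1/\tau .
\end{equation}

\medskip\noindent\emph{Step 2: The pairing retains the covariate variation.}
For tasks $s,t$ in market $m$, put
\[
 F_{stjl}:=V^{-1/2}\Delta Z_{stjl}\Delta Z_{stjl}'V^{-1/2},\qquad
 F_{st}:=|J_m|^{-2}\sum_{j,l\in J_m}F_{stjl}.
\]
These matrices have operator norm at most $\bar f:=16\bar z^2/\lambda_{\min}(V)\to0$. The double difference of $Z$ equals that of $\tilde Z$. Summing its outer square over all ordered $(s,t,j,l)$ in market $m$ gives $4N_m|J_m|\sum_{s,j}\tilde Z_{sj}\tilde Z_{sj}'$, because the cross terms vanish. Hence $\sum_mN_m^{-1}\sum_{s<t}F_{st}=2I_d$.

Let $\mathcal P$ be the pairing and $F^{(1)}:=\sum_{\{s,t\}\in\mathcal P}F_{st}$. A given pair in market $m$ is drawn with probability $p_m\in\{1/N_m,\,1/(N_m-1)\}$. So $2I_d\preceq\E F^{(1)}\preceq4I_d$.

Two distinct overlapping pairs are never both drawn. Two disjoint pairs are both drawn with probability $1/\{(N_m-1)(N_m-3)\}$ for even $N_m$ and $1/\{N_m(N_m-2)\}$ for odd $N_m$. In both cases this is at most $(1+8/N_m)p_m^2$. For a unit vector $v$, let $\mu_m\le\bar fN_m/2$ be the mean contribution of market $m$ to $v'F^{(1)}v$. Then
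\[
 \Var(v'F^{(1)}v)\le\sum_m\big(\bar f\mu_m+8\mu_m^2/N_m\big)\le5\bar f\sum_m\mu_m\le20\bar f\to0 .
\]
Since $d$ is fixed, $F^{(1)}\succeq I_d$ with probability tending to one.

Let $F^{(2)}$ be $F^{(1)}$ with only those terms $F_{stjl}$ kept for which $(s,j)$ and $(t,l)$ are both good. The pairing is independent of $C$, so \eqref{eq:good} gives $\E\tr(F^{(1)}-F^{(2)})\lesssim1/\tau$. We may therefore fix $\tau$ so large that $\liminf\Prob(F^{(2)}\succeq I_d/2)\ge1-\epsilon$.

\medskip\noindent\emph{Step 3: The chosen suppliers retain it too.}
Condition on $(C,\mathcal P)$, and reveal the suppliers one pair at a time. By \eqref{eq:cond} and \eqref{eq:one}, given the suppliers of all other tasks, the event $(Y_s,Y_t)=(j,l)$ has probability at least $(1-\alpha)^2\pi_{sj}\pi_{tl}$. The same bound then holds given the pairs revealed earlier. If $(s,j)$ and $(t,l)$ are good, the bound is at least $\vartheta|J_s|^{-2}$, where $\vartheta:=(1-\alpha)^2e^{-2\tau}$.

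Using auxiliary independent coins, retain such an outcome with probability $\vartheta|J_s|^{-2}$ divided by its conditional probability given the past. Discard every other outcome. Each good outcome then occurs and is retained with probability exactly $\vartheta|J_s|^{-2}$, whatever the past. The retained outcomes are thus independent across pairs.

Let $F^{(3)}$ be the sum of the retained matrices $F_{stY_sY_t}$. Its conditional mean is $\vartheta F^{(2)}$. The conditional variance of $v'F^{(3)}v$ is at most $\bar f\,v'F^{(2)}v$, whose expectation is at most $4\bar f$. Hence $F^{(3)}-\vartheta F^{(2)}\to_p0$.

Pairs with $Y_s=Y_t$ contribute zero, and all other pairs are informative. Since $|x_k|\le4\bar z$,
\[
 V^{-1/2}HV^{-1/2}\succeq\Lambda'(4\bar z|\beta_0|)\,F^{(3)} .
\]
This proves the first claim. Assumption~\ref{a:lev} follows from $\eta^2\le16\bar z^2/\lambda_{\min}(H)$. The rate follows from Theorem~\ref{t:clt} and $\I_0\succeq H/\kappa$.
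\end{proof}

\subsection{Proof of Proposition~\ref{p:low}}\label{app:low}

\begin{proof}
The derivation of \eqref{eq:law} applies to any array $(u_{sj})$, and the determinant in \eqref{eq:law} does not involve this array. The Kullback--Leibler divergence from the law of $(Y,C)$ under $u$ to its law under $u+h$ is therefore
\[
 \sum_{s,j}\big\{(e^{h_{sj}}-1)\,\E\lambda_{sj}(C)-h_{sj}\Prob(Y_s=j)\big\}.
\]
The expectations are finite by Theorem~\ref{t:law}(iii). This expression is nonnegative for every $h$ and zero at $h=0$. Its gradient at zero thus vanishes, so $\E\lambda_{sj}(C)=\Prob(Y_s=j)$.

Now take $h_{sj}=Z_{sj}'(\beta_1-\beta_0)$, so that $|h_{sj}|\le1/(2\sqrt N)$. Since $e^x-1-x\le x^2$ for $|x|\le1$, the divergence is at most $1/4$. By Pinsker's inequality, the total variation distance is below $0.4$. No estimate is at distance less than $|\beta_1-\beta_0|/2$ from both parameters. The two error probabilities therefore sum to at least $0.6$.
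\end{proof}

\subsection{Proof of Theorem~\ref{t:ignore}}\label{app:ignore}

\begin{proof}
Here $\lesssim$ hides constants that depend only on $\alpha$, $\bar z$ and the bound on $|\beta_0|$. Put
\[
 \Omega^*:=\Omega[\Lambda(X\beta_0)],\qquad L^*:=(I-\alpha^{-1/2}\Omega^*)^{-1},\qquad
 \Upsilon:=\sum_{r\ge1}\alpha^{-r/2}\tr(\Omega^*)^r .
\]
The row sums of $L^*$ are at most $1/(1-\sqrt\alpha)$, and $\Upsilon=\alpha^{-1/2}\tr(\Omega^*L^*)$.

\medskip\noindent\emph{Step 1: $\E\Upsilon\lesssim M$.}
Condition on $C$ and the pairing throughout this step. Call each pair, and each unpaired task, a \emph{block}. Then $\Omega^*$ is a sum of nonnegative matrices, one for each block. The matrix of a block $\mathcal B$ depends only on the suppliers $\{Y_t:t\in\mathcal B\}$, and it vanishes outside their columns. Define $L^{\mathcal B}$ like $L^*$, but with this matrix deleted. Then $L^{\mathcal B}\le L^*$ entrywise, and $L^{\mathcal B}$ depends only on the suppliers of tasks outside $\mathcal B$.

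An entry $L^*_{ji}$ is a sum over walks from $j$ to $i$. Suppose that $j$ is a supplier of $\mathcal B$, and split each walk at its last visit to a supplier of $\mathcal B$. The final part uses no link of $\mathcal B$, so $L^*_{ji}\lesssim\sum_{t\in\mathcal B}L^{\mathcal B}_{Y_t,i}$. Writing $\mathcal B(s)$ for the block of $s$, we get
\[
 \Upsilon\lesssim\sum_sW_s\max_{t\in\mathcal B(s)}L^*_{Y_t,i(s)}
 \lesssim\sum_sW_s\sum_{t\in\mathcal B(s)}L^{\mathcal B(s)}_{Y_t,i(s)} .
\]
Let $\bar\pi_{mj}$ be the probability vector on $J_m$ proportional to $e^{B_{mj}-P_j}$. By \eqref{eq:cond}, \eqref{eq:one} and the bound on the covariates,
\[
 \Prob(Y_t=j\mid Y_{-t})\le\pi_{tj}/(1-\alpha)\lesssim\bar\pi_{m(t)j}.
\]
Consequently
\[
 \E\Upsilon\lesssim\sum_m\sum_{j\in J_m}\bar\pi_{mj}\,\E\sum_{s:m(s)=m}W_sL^*_{j,i(s)}
 \le\frac{\alpha M}{1-\sqrt\alpha}.
\]

\medskip\noindent\emph{Step 2: The two likelihoods are locally equivalent.}
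By Proposition~\ref{p:lik} and \eqref{eq:det},
\[
 \phi(\beta):=\ell(\beta)-\tilde\ell(\beta)=\sum_{r\ge1}r^{-1}\tr\big(\Omega[\Lambda(X\beta)]^r\big).
\]
Let $\delta:=4\bar z|\beta-\beta_0|$. Moving from $\beta_0$ to $\beta$ multiplies each $q_k=\Lambda(x_k'\beta)$ and each $1-q_k$ by a factor in $[e^{-\delta},e^{\delta}]$. The entries of $\Omega[q]$ are nonnegative combinations of $1$, $q_k$ and $1-q_k$, so the same holds for them. If $e^\delta\le\alpha^{-1/2}$, then
\[
 |\phi(\beta)-\phi(\beta_0)|\le\sum_{r\ge1}\frac{e^{r\delta}-1}{r}\tr(\Omega^*)^r\le\delta\,\Upsilon .
\]
At $\beta=\beta_v$, as defined in Appendix~\ref{app:clt}, we have $\delta\lesssim|v|\lambda_{\min}(H)^{-1/2}$. By Step 1 and the hypothesis, $\delta\Upsilon=o_p(1)$ uniformly on bounded sets of $v$.

\medskip\noindent\emph{Step 3: Conclusion.}
Since $M\ge1$, the hypothesis implies Assumption~\ref{a:lev}. By Step 2, the concave function $\tilde\ell$ also has the expansion \eqref{eq:quad}. The argument following \eqref{eq:quad} gives $\I_0^{1/2}(\tilde\beta-\beta_0)=S+o_p(1)$, which proves the first claim.

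For the second, consider $2\tilde\ell(\beta_0)-\tilde\ell(\beta_v)-\tilde\ell(\beta_{-v})$. By \eqref{eq:quad} it equals $|v|^2+o_p(1)$. By Taylor's theorem and $|(\log\Lambda')'|\le1$, it also equals $\{1+o_p(1)\}\,v'\I_0^{-1/2}H\I_0^{-1/2}v$. This holds for every fixed $v$, so $\I_0^{-1/2}H\I_0^{-1/2}\to_pI_d$.
\end{proof}

\end{document}
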